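# Origin, Number and Growth of the Coherent Structures of Information Transport in Spiral Wave Dynamics

Claude

*Autonomous unpublished manuscript*

## Abstract

Transfer entropy between neighboring sites of an excitable medium defines a flow of information. Ashikaga and James found in simulations of spiral waves that this flow has coherent structures, some of which sharpen as the observation period grows. Here we give an analytical theory of such structures. We first derive the fine-lattice limit of the flow in closed form, without assuming periodicity, homogeneity, isotropy or particular kinetics. We then prove that every saddle of the flow that drifts more slowly than the information particles tears the flow map along a repelling curve and stretches the torn material onto an attracting curve. The tear never closes while the saddle remains slow, and the speed bound is sharp. Under nondegeneracy conditions, $N$ rotors of arbitrary chirality in a periodic domain force at least $N$ saddles. For time-periodic patterns, both curves lengthen at exactly twice the particle speed. In an eikonal model of wave collision, the attracting curve lies on the collision line, and the repelling curve lies on a ray joining the two cores, whose position depends on their chiralities.

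> **Maps of information transport in spiral waves show lines that are hard to see in the voltage. We explain how such lines arise, how many to expect, how fast they grow and where they lie. The analysis also shows how transfer entropy should be measured: an unsuitable history length or lag can reverse the flow or turn it through a right angle.**

## I. Introduction

Spiral waves organize the activity of many excitable media, including the fibrillating heart. When several coexist, their fronts meet along collision lines that divide the medium into domains (Bohr *et al.*, 1997). These lines move with the spirals and help to determine their drift (De Coster *et al.*, 2026). It is therefore useful to describe a pattern by structures that remain meaningful while its rotors move.

Ashikaga and James (2017) proposed such a description. They assembled transfer entropies (Schreiber, 2000) into a vector field, advected test particles along it, and computed Lagrangian coherent structures (LCS). In simulations of one to seven spirals, some LCS faded and others sharpened with longer observation. They left heterogeneity, anisotropy and chirality unexamined. Sohn *et al.* (2018) later found numerically that some of the structures survive coarse-graining, and related causality measures have been applied to fibrillation (Alcaine *et al.*, 2017; Shi *et al.*, 2023). To our knowledge, no formula has been available for the vector field, and no proof that persistent structures exist.

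In this study we supply both. We evaluate the flow (Theorem 1), count its saddles (Theorem 2), prove that slow saddles create permanent LCS (Theorem 3), and locate these LCS in heterogeneous, anisotropic media (Theorem 4).

## II. Methods

All results are analytical. Logarithms are natural, and units of length and time are fixed.

### A. Model of an excitable medium

The medium is the plane, and a torus is treated as a spatially periodic pattern. The signal $b(x,t)$ equals 1 when site $x$ is excited and 0 when it rests. We fix a lag $s>0$, a history length $k\ge1$, and a smooth window $w$ of integral one that is positive on $(-W,0)$ and zero elsewhere.

We call $(x,t)$ *admissible* if two conditions hold on some open time interval containing $[t-W-ks,\,t+s]$:

1. At all sites near $x$, the signal switches at finitely many times $\tau_1<\tau_2<\cdots$, which are smooth functions of position.
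2. At $x$, no two switching times differ by $js$ with $1\le j\le k$.

If $b$ is obtained by thresholding a smooth voltage $v$, the implicit function theorem gives condition 1 whenever $\partial_t v\neq0$ at the threshold. We assume nothing about the equation for $v$. The medium may be heterogeneous and anisotropic, and the spirals may drift or meander. Their cores need not be admissible.

### B. Information flow

Let $S$ be a random time with density $w(S-t)$. For data sampled at an interval $\Delta$ dividing $s$, let $S$ instead take values in $\Delta\mathbb Z$ with probabilities proportional to $w(S-t)$. This is the usual estimator based on weighted frequencies. We write $\Delta=0$ for continuous recording.

The history and the next symbol at $x$ are
$$B_x=\big(b(x,S),\,b(x,S-s),\dots,b(x,S-(k-1)s)\big),\qquad Y_x=b(x,S+s).$$
Following Ashikaga and James, the transfer entropy and the information flow on a lattice of spacing $h$ are
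$$T_{x\to x'}=H(Y_{x'}|B_{x'})-H(Y_{x'}|B_{x'},B_x),\qquad \varphi_h(x,t)=\sum_e T_{x\to x+he}\;e,\tag{1}$$
where $e$ runs over the eight nonzero vectors in $\{-1,0,1\}^2$.

### C. Lagrangian coherent structures

The information velocity at a lattice site is $u_h=c\,\varphi_h/|\varphi_h|$, or zero if $\varphi_h=0$. The particle speed $c$ is a free normalization, about 1.2 mm/s in the original study. We interpolate $u_h$ bilinearly. Then $|u_h|\le c$, and $\dot x=u_h$ defines a Lipschitz flow map $F_h$ over the observation period $[0,t_f]$.

Repelling LCS are ridges of the forward finite-time Lyapunov exponent (FTLE), and attracting LCS are ridges of the backward FTLE (Shadden *et al.*, 2005). Let $\mathcal D_\eta(x)$ be the closed disc of radius $\eta$ about $x$. The FTLE at resolution $\eta$ is
$$\Lambda_{h,\eta}(x)=\frac1{t_f}\ln\frac{\operatorname{diam}F_h(\mathcal D_\eta(x))}{2\eta}.\tag{2}$$

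We first let $h\to0$ with $\Delta/h\to0$, and then let $\eta\to0$. An *image* $\mathcal I(x)$ is any Hausdorff limit of $F_h(\mathcal D_\eta(x))$ obtained in this order along subsequences. Its diameter is the *opening* $G(x)$. Every statement below holds for every choice of subsequences.

We call $x$ *torn* if its openings have a positive lower bound. At a torn point,
$$\Lambda_{h,\eta}(x)=t_f^{-1}\ln(1/\eta)+O(1).$$
A curve of torn points is thus a ridge whose height grows without bound as the resolution improves. By the mean value inequality, the supremum of the ordinary FTLE of $u_h$ over any neighborhood of such a point also diverges as $h\to0$.

## III. Results

### A. Instantaneous information flow

Fix an admissible $(x,t)$, and let $p$ be the law of $(B_x,Y_x)$ for $\Delta=0$. As a function of $S$, the history jumps at the times $\tau_n+is$ with $0\le i<k$, which we list as $\sigma_j$. Let $B_j^-$ and $B_j^+$ be its values just before and just after $\sigma_j$, and let $y_j=b(x,\sigma_j+s)$. Define
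$$J(x,t)=\sum_j w(\sigma_j-t)\,\ln\frac{p(y_j|B_j^+)}{p(y_j|B_j^-)}\;\nabla\sigma_j ,\tag{3}$$
omitting terms of zero weight. In the remaining terms both probabilities are positive.

**Theorem 1.** *As $\delta=h+\Delta/h\to0$,*
$$\varphi_h/h=3J+O\big(\delta\ln(1/\delta)\big).\tag{4}$$

*Proof.* Put $x'=x+he$. For the given $\Delta$, let $\mu(\xi,\xi',y)$ be the law of $(B_x,B_{x'},Y_{x'})$, and let $p'(\xi',y)$ be its marginal. Then
$$T_{x\to x'}=\sum\mu(\xi,\xi',y)\ln\frac{\mu(y|\xi,\xi')}{p'(y|\xi')}.\tag{5}$$

By admissibility, the jumps of $(B,Y)$ at $x$ occur at distinct times. At $x'$ they occur in the same order, displaced by $O(h)$. Hence $p'=p+O(h)$. If $p(\xi,y)=0$, the window vanishes on the intervals where that value is taken at $x$. Since $w$ is Lipschitz, $p'(\xi,y)=O(h^2)$ in that case.

The two histories differ only between $\sigma_j(x)$ and $\sigma_j(x')$, and there $Y_{x'}=y_j$. Sampling changes the probability of an interval by $O(\Delta)$. Thus, for $\xi\ne\xi'$,
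$$\mu=hM_e+O(h\delta).$$
Here $M_e$ is a sum of point masses $w(\sigma_j-t)\,|e\cdot\nabla\sigma_j|$. The $j$th mass is placed at $(B_j^+,B_j^-,y_j)$ if $e\cdot\nabla\sigma_j>0$, and at $(B_j^-,B_j^+,y_j)$ otherwise. In particular,
$$M_{-e}(\xi,\xi',y)=M_e(\xi',\xi,y).\tag{6}$$

We split (5) into three parts.

*Terms with $\xi=\xi'$.* Put $\mu_0(\xi,y)=\mu(\xi,\xi,y)$, so that $0\le p'-\mu_0=O(h)$. These terms form a nonnegative combination of relative entropies. The function $\mu_0\ln(\mu_0/p')-\mu_0+p'$ lies between $0$ and $(p'-\mu_0)^2/p'$. Apply the lower bound to the marginals in $\xi$ and the upper bound to the pairs $(\xi,y)$. The sum of these terms is then at most
$$\sum_{\xi,y}\Big[\mu_0\ln\frac{\mu_0}{p'}-\mu_0+p'\Big]\le\sum_{\xi,y}\frac{(p'-\mu_0)^2}{p'}=O(h^2).$$
The last estimate holds because each $p'$ is either bounded away from zero or is $O(h^2)$.

*Numerators with $\xi\neq\xi'$.* The sum $\sum\mu\ln\mu(y|\xi,\xi')$ is homogeneous of degree one in $\mu$. It is a finite combination of functions $q\ln q$, whose modulus of continuity is $O(\delta\ln(1/\delta))$. It therefore equals $h\mathcal E(e)+O(h\delta\ln(1/\delta))$, where $\mathcal E(e)$ is its value at $M_e$. By (6), $\mathcal E(-e)=\mathcal E(e)$.

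*Denominators with $\xi\ne\xi'$.* A term with $p(\xi',y)=0$ has $\mu\le p'(\xi',y)=O(h^2)$, so it contributes at most $\mu\ln(1/\mu)=O(h^2\ln(1/h))$. The other terms give
$$-h\sum_j w(\sigma_j-t)\Big[(e\cdot\nabla\sigma_j)_+\ln p(y_j|B_j^-)+(e\cdot\nabla\sigma_j)_-\ln p(y_j|B_j^+)\Big]+O(h\delta),$$
where $q_\pm=\max(\pm q,0)$.

Now subtract the corresponding expressions for $-e$. The nonlinear term $\mathcal E$ cancels, leaving
$$T_{x\to x+he}-T_{x\to x-he}=h\,e\cdot J+O\big(h\delta\ln(1/\delta)\big).$$
The four vectors $(1,0),(0,1),(1,1),(1,-1)$ satisfy $\sum ee^{\mathsf T}=3I$, which gives (4). ∎

For $k=1$, Eq. (3) becomes
$$J=\lambda_\uparrow\sum_{\rm activations}w(\tau_n-t)\nabla\tau_n+\lambda_\downarrow\sum_{\rm recoveries}w(\tau_n-t)\nabla\tau_n,\tag{7}$$
with
$$\lambda_\uparrow=\ln\frac{p(1|1)}{p(1|0)},\qquad\lambda_\downarrow=\ln\frac{p(0|0)}{p(0|1)}.$$
Both weights have the sign of the covariance of $b(x,S)$ and $b(x,S+s)$. When this is positive, the flow is a positive combination of the directions in which wave fronts and wave backs travel.

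Consider next a pattern of period $P$ with one excitation per period. Let $\tau(x)$ be the activation time modulo $P$, let $A(x)$ be the duration of excitation, and put $R=P-A$. For periodic patterns we always take a window with $\sum_n w(t+nP)=1/P$, so that $S$ is uniform modulo $P$. If $s<AR/P$, then $p(1|0)=s/R$ and $p(0|1)=s/A$, and (7) gives
$$J=\frac1P\ln\frac{(A-s)(R-s)}{s^2}\;\nabla\big[\tau+\Phi(A)\big],\qquad \Phi'(A)=\frac{\lambda_\downarrow}{\lambda_\uparrow+\lambda_\downarrow}.\tag{8}$$
The logarithm is positive in this range of $s$.

In summary:

1. Each switching event contributes the gradient of its time, weighted by the drop in surprisal that it causes.
2. For periodic patterns, $k=1$ and $s<AR/P$, particles follow the gradient of a circle-valued phase, even in a heterogeneous medium.

### B. Choice of history length and lag

Information does not always flow away from a rotor. The following examples use periodic waves with $A=P/2$ and $\Delta=0$.

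**Proposition 1.**

*(a) Let $k=500$ and $s=2$ ms, the nominal values of Ashikaga and James. Then $J=(2/P)\ln10\;\nabla\tau$ for $P=199.8$ ms, whereas $J=-(2/P)\ln11\;\nabla\tau$ for $P=200.2$ ms.*

*(b) Let $k=1$, and consider a plane wave of speed $c_w$ on a fixed lattice with $\sqrt2h/c_w<P/2$. Let $s\to0$, and then let the wave normal approach a lattice axis from one side. The angle between $\varphi_h$ and the wave normal tends to $90^\circ$.*

*Proof.* (a) Each value of the history occupies an intersection of half-circles in $\mathbb R/P\mathbb Z$, which is a single arc. The next symbol is constant on all but two of these arcs. Each exceptional arc is cut into an earlier and a later piece, of lengths
$$\ell_-=\min_{1\le j\le k}(-js\bmod P/2),\qquad \ell_+=\min_{1\le j\le k}(js\bmod P/2).$$
Its two ends contribute the logarithms $\ln[\ell_-/(\ell_-+\ell_+)]$ and $-\ln[\ell_+/(\ell_-+\ell_+)]$ to (3). The other arcs contribute zero. Hence $J=(2/P)\ln(\ell_-/\ell_+)\nabla\tau$. For the two periods, $(\ell_-,\ell_+)$ equals $(1.0,\,0.1)$ ms and $(0.1,\,1.1)$ ms, respectively. These lengths are positive, which verifies admissibility.

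(b) Put $\Psi(L)=L\ln L-s\ln s-(L-s)\ln(L-s)$. Suppose that $x+he$ lags behind $x$ by $q\in(0,P/2)$, and take $s$ small. The entropy of a neighbor's next symbol, given its own state, is $2\Psi(P/2)/P$. Conditioning also on the state at $x$ confines the uncertainty to two intervals. Their length is $q$ for the lagging neighbor and $P/2-q$ for the leading one. Therefore
$$T_{x\to x+he}-T_{x\to x-he}=\frac2P\big[\Psi(P/2-q)-\Psi(q)\big]=\frac{2s}P\ln\frac{P/2-q}{q}+o(s).$$
As the normal approaches $(1,0)$, the delay along $(0,1)$ tends to zero and its logarithm diverges. The other three logarithms stay bounded. ∎

From now on we take $k=1$ and hold $s$ fixed as $h\to0$. We define the *active region* $\Omega$ as the open set of admissible $(x,t)$ at which consecutive switches are more than $s$ apart and the open window contains both an activation and a recovery.

On $\Omega$, all four values of $p$ are positive and smooth. Thus $J$ is smooth, and the estimates in Theorem 1 are locally uniform. Consequently
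$$u_h\to u=c\,J/|J|\quad\text{locally uniformly on }\Omega\setminus\{J=0\}.\tag{9}$$

In summary:

1. With a long history, a 0.2% change in period can reverse the entire flow.
2. The lag should be long compared with the delay between neighbors, and short enough that the lagged covariance is positive.

### C. Number of saddles

A *rotor loop* at time $t$ is a smooth closed curve in the active region that bounds a disc and has two properties:

1. The lagged covariance is positive on the curve.
2. Everywhere on the curve, $\nu\cdot\nabla\tau_n>0$ for every switch in the window. Here $\nu$ is either the outward normal field or one of the two unit tangent fields.

Thus the waves leave the loop or circulate around it. For a rigidly rotating spiral, concentric circles have the second property, because $\partial_\theta\tau_n=\pm P/2\pi$.

A zero of $J$ is *nondegenerate* if $\det\nabla J\ne0$, and is a *saddle* if $\det\nabla J<0$.

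**Theorem 2.** *Suppose that $N$ rotor loops bound disjoint closed discs in a torus. Suppose that the rest of the torus is active and contains only nondegenerate zeros of $J$. Then, outside the discs, saddles outnumber all other zeros by exactly $N$, whatever the chiralities. In a planar region enclosed by one further loop with the same two properties, the excess is $N-1$.*

*Proof.* By (7), $J\cdot\nu>0$ on each loop, so $J$ is homotopic there to $\nu$ through nonvanishing fields. The normal field and both tangent fields have winding number $+1$. By the Poincaré–Hopf theorem, the indices of the zeros outside the discs sum to $-N$ on the torus and to $1-N$ in the planar region. Saddles have index $-1$, and the other nondegenerate zeros have index $+1$. ∎

A rectangle with no-flux walls can be reflected into a torus with $4N$ rotors. If the reflected signal satisfies the hypotheses, the excess in the rectangle is $N$, with zeros on edges counted as $1/2$ and zeros at corners as $1/4$.

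In summary:

1. Every rotor has index $+1$, whichever way it turns.
2. Each additional rotor raises the excess of saddles by one.

### D. Information transport over time

A *regular path* is a solution of $\dot x=u$ in $\Omega\setminus\{J=0\}$. Let $z(t)$ be a saddle that persists in $\Omega$ throughout $[0,t_f]$, and let $\kappa(t)\ge1$ be the ratio of the singular values of $\nabla J$ there. The saddle is *slow* if $|\dot z|<c$ throughout the period, and *fast* if $|\dot z|>(1+\kappa)c$ throughout.

A path *arrives* at time $t_1$ if it is regular just before $t_1$ and tends to $z(t_1)$. It *departs* at $t_1$ if the same holds with time reversed.

**Theorem 3.**

*(a) If the path from $x$ is regular on $[0,t_f]$, then $G(x)=0$, and $\Lambda_{h,\eta}(x)$ tends to the FTLE of $u$, which is finite.*

*(b) At a slow saddle, exactly two paths arrive and two depart at each time $t_1$. Let $a_\pm(t_1)$ be the positions of the arriving paths at time $0$, and $d_\pm(t_1)$ the positions of the departing paths at time $t_f$, whenever the paths extend regularly that far. Put $a_\pm(0)=z(0)$ and $d_\pm(t_f)=z(t_f)$. Starting from these values, $a_\pm$ and $d_\pm$ trace simple arcs through $z(0)$ and $z(t_f)$, respectively.*

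*If $x=a_\pm(t_1)$ with $t_1<t_f$, then $\mathcal I(x)$ contains every point $d_\pm(t_2)$, $t_1\le t_2\le t_f$, that is defined. If all are defined, it contains no other point. In every case,*
$$G(x)\ge c_1\min(t_f-t_1,\;t_0),\tag{10}$$
*where $c_1,t_0>0$ depend only on $c$ and on $J$ near the track of the saddle.*

*(c) At a fast saddle, exactly one path arrives and one departs at each time. If the path from $x$ arrives at $t_1$, and the departing path stays regular until $t_f$, then $G(x)=0$.*

*(d) The speed bound in (b) is sharp among smooth vector fields. For every $V>c$, the field $J=(x_1-Vt,\,-x_2)$ has a saddle of speed $V$ and no torn point.*

Time reversal exchanges $a_\pm$ and $d_\pm$. Thus the first arc in (b) is a repelling LCS and the second is an attracting LCS.

*Proof.* **Step 1: limit paths.** Call a curve a *limit path* if it is $c$-Lipschitz and solves $\dot x=u$ while it lies in $\Omega\setminus\{J=0\}$. This class is closed under uniform convergence. By (9), it contains every uniform limit of lattice paths as $h\to0$.

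A regular path is the only limit path with its initial point. Under the hypothesis of (a), the Arzelà–Ascoli theorem therefore shows that $F_h$ converges uniformly near $x$ to the smooth flow map $F$ of $u$. Since $\operatorname{diam}F(\mathcal D_\eta(x))/2\eta\to\|\nabla F(x)\|$, part (a) follows.

**Step 2: coordinates at a moving saddle.** Write $x=z(t)+re(\theta)$, where $e(\theta)=(\cos\theta,\sin\theta)$. The quotient $J/r$ extends smoothly to $r=0$, with the nonzero value $\nabla J\,e(\theta)$. Hence the relative velocity $U=u-\dot z$ is smooth in $(r,\theta,t)$ up to $r=0$. It does not vanish, because $|\dot z|\ne c$. Write
$$U=m\,e(\theta+\beta),\qquad m>0.$$

At $r=0$ we have $U=c\,e(\psi)-\dot z$, where $\psi=\arg(\nabla J\,e(\theta))$. The angle $\psi$ decreases by $2\pi$ in one turn of $\theta$, and
$$\frac{\partial\psi}{\partial\theta}=\frac{\det\nabla J}{|\nabla J\,e(\theta)|^2}\in[-\kappa,0),\qquad \frac{\partial\arg U}{\partial\psi}=\frac{c\,U\cdot e(\psi)}{|U|^2}.$$

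For a slow saddle, the second derivative is positive and the circle traced by $U$ encloses the origin. Thus $\partial_\theta\beta<-1$, and $\beta$ decreases by $4\pi$ in one turn.

For a fast saddle, the second derivative has modulus at most $c/(|\dot z|-c)<1/\kappa$, and the circle does not enclose the origin. Thus $\partial_\theta\beta<0$, and $\beta$ decreases by $2\pi$ in one turn.

In a thin tube $r\le r_0$ we can therefore replace $\theta$ by $\beta$, taken modulo $4\pi$ in the slow case and modulo $2\pi$ in the fast case. Since $r\dot\theta=m\sin\beta$, the equations of motion become
$$\dot r=m\cos\beta,\qquad\dot\beta=-\frac gr\sin\beta+f.\tag{11}$$
All coefficients are smooth, and both $m$ and $g=-m\,\partial_\theta\beta$ have positive lower bounds. The saddle persists slightly beyond $[0,t_f]$, and we shrink $r_0$ as needed.

**Step 3: arrival and departure.** An *exit sector* is a set where $\beta$ is within $\pi/4$ of an even multiple of $\pi$. An *entry sector* is defined likewise with an odd multiple. A slow saddle has two sectors of each kind, and a fast saddle has one.

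Between the sectors, (11) moves $\beta$ from entry toward exit at a rate of at least a constant times $1/r$. Such a passage takes time $O(r)$ and changes $\ln r$ by a bounded amount. Exit sectors are forward invariant within the tube, and $\dot r\ge c_1>0$ in them. Hence an arriving path stays in one entry sector during its final approach. By time reversal, a departing path stays in one exit sector until it leaves the tube. Since $\dot r$ is bounded, this takes at least a fixed time $t_0$.

Within a sector, let $\alpha$ be the deviation of $\beta$ from the center, and use $r$ as the independent variable:
$$\frac{d\alpha}{dr}=-\frac Kr\,\alpha+f_1,\qquad\frac{dt}{dr}=f_2.\tag{12}$$
Here $K=g\tan\alpha/(m\alpha)\ge K_0>0$, and $K,f_1,f_2$ are smooth functions of $(r,\alpha,t)$.

The sector is invariant for increasing $r$. Take solutions with $\alpha(r_n)=0$ and $t(r_n)=t_1$, and let $r_n\to0$. A subsequence converges to a solution on $(0,r_0]$ with $t(0)=t_1$.

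Any solution that stays in the sector as $r\to0$ satisfies $(r^{K_0}|\alpha|)'\le Cr^{K_0}$, so $\alpha=O(r)$. Let $(\hat\alpha,\hat t)$ be the difference between another solution in the sector and this one. Since $\alpha/r$ is bounded,
$$\frac{d\hat\alpha}{dr}=-\frac{\tilde K}r\hat\alpha+O(|\hat\alpha|+|\hat t|),\qquad\frac{d\hat t}{dr}=O(|\hat\alpha|+|\hat t|),\tag{13}$$
where $\tilde K\ge K_0$ is evaluated on the other solution. If both solutions reach $r=0$, Gronwall's inequality gives
$$|\hat\alpha|+|\hat t|\le e^{Cr}|\hat t(0)|.$$
Thus each sector carries exactly one arriving or departing path for each $t_1$, and this path depends continuously on $t_1$.

This proves the counts in (b) and (c). The maps $a_\pm$ and $d_\pm$ are continuous, and they are defined at least within time $t_0$ of their starting values. They trace simple arcs because distinct regular paths cannot meet.

A limit path cannot remain on a fast saddle, since its speed is at most $c$. In case (c), the limit path from $x$ is therefore unique, and $G(x)=0$.

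**Step 4: splitting at a slow saddle.** Let $x=a_\pm(t_1)$ with $t_1>0$. Choose a small radius $r_*$ that its path reaches at a positive time, and perturb only $\alpha$ there. Traced back to time $0$, the perturbed paths have initial points that tend to $x$ as the perturbation vanishes.

Let $C$ bound the error terms in (13), and take $r_*<K_0/4C$. While $|\hat t|\le|\hat\alpha|$,
$$-\frac{d|\hat\alpha|}{dr}\ge\Big(\frac{K_0}r-2C\Big)|\hat\alpha|\ge\frac{K_0}{2r}|\hat\alpha|>\Big|\frac{d\hat t}{dr}\Big|.$$
The condition $|\hat t|\le|\hat\alpha|$ therefore persists as $r$ decreases, and
$$|\hat\alpha(r)|\ge|\hat\alpha(r_*)|\,(r_*/r)^{K_0/2}.$$
Hence the perturbed path leaves the entry sector at a positive radius, on the side given by the sign of the perturbation.

As the perturbation vanishes, continuous dependence shows that this radius tends to zero and that the corresponding time tends to $t_1$. By Step 3, the path then enters the adjacent exit sector at a comparable radius, and it converges to the path that departs through that sector at $t_1$.

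The two sides of an entry sector adjoin different exit sectors. Both departing paths are therefore limits of regular paths that start arbitrarily near $x$. If $t_1=0$, the same conclusion follows by starting directly in the exit sectors.

**Step 5: the image.** Every limit path from $x$ follows the arriving path until $t_1$. Let $t_2\le t_f$ be the last time up to which it then remains on the saddle. Each excursion from the saddle is a departing path and lasts for at least $t_0$, or until $t_f$. Excursions thus cannot accumulate at $t_2$. If $t_2<t_f$, the path must leave at $t_2$ through one of the two exit sectors.

Label the path by $\pm(t_f-t_2)$, with the sign given by that sector. A path that never leaves has label $0$. The label is continuous under uniform convergence, because departing paths depend continuously on their departure times.

The lattice paths from $\mathcal D_\eta(x)$ form a compact connected set of $c$-Lipschitz curves. Pass to subsequences along which these sets converge in the Hausdorff metric, first as $h\to0$ and then as $\eta\to0$. The limit is a compact connected set of limit paths from $x$, and its endpoints form $\mathcal I(x)$.

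By Steps 1 and 4, this set contains both labels $\pm(t_f-t_1)$. It therefore contains every intermediate label. This proves both assertions about $\mathcal I(x)$. Comparing the label $0$ with the departure time $t_2=\max(t_1,\,t_f-t_0)$ gives (10).

**Step 6: sharpness.** For the field in (d), $x_1-Vt$ strictly decreases along every limit path, so a path meets the saddle at most once. Also, $|x_2|$ never increases. After a meeting we must therefore have $x_2=0$ and $\dot x_1=-c$. Every initial point has a unique limit path, so no point is torn. ∎

The proof uses only the smoothness of $J$, the continuity of the approximating flows, the bound $|u_h|\le c$, and (9). It therefore also applies on a fixed coarse lattice, for any $k$ and $s$, if the measured vectors are interpolated smoothly in space and time *before* normalization. In that case $J$ denotes the interpolant, and one replaces $u_h$ by $cJ/\sqrt{|J|^2+\epsilon^2}$ with $\epsilon\to0$.

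In summary:

1. A slow saddle stretches an arbitrarily small disc on the repelling LCS onto a finite piece of the attracting LCS.
2. Passage through a fast saddle produces no tear.

### E. Coherent structures over time

The points $a_\pm(t_1)$ do not depend on $t_f$. Lengthening the observation therefore adds points to the repelling LCS, and by (10) it removes none while the saddle remains slow.

**Corollary 1.**

*(a) Suppose that the torus hypotheses of Theorem 2 hold throughout $[0,t_f]$ for continuously moving loops. Choose $c$ greater than the largest speed of a saddle. Then there are at least $N$ repelling arcs and at least $N$ attracting arcs of the kind described in Theorem 3(b).*

*(b) Suppose that $J$ is independent of time, as it is for a periodic pattern. Until a separatrix of the saddle reaches a zero or leaves the active region, both arcs have length exactly $2ct_f$. A point of the repelling arc at arclength $\ell$ from the saddle has an image of length exactly $2(ct_f-\ell)$.*

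*(c) Suppose that $J$ is mirror symmetric about a line, and that a slow saddle drifts along this line, which is its expanding direction. As long as the departing paths stay regular,*
$$G(a_\pm(t_1))=2c\,(t_f-t_1),$$
*whatever the history of the drift.*

*Proof.* (a) Zeros cannot cross the loops, and nondegenerate zeros continue smoothly in time. At least $N$ saddles therefore persist throughout the period, with bounded speeds. Theorem 3(b) applies to each.

(b) The arriving and departing paths are time translates of motion at speed $c$ along the four separatrices. Thus $a_\pm(t_1)$ lies at arclength $ct_1$ from the saddle, and $d_\pm(t_2)$ lies at arclength $c(t_f-t_2)$.

(c) By symmetry the line is invariant. Motion along it at velocity $\pm c$ gives the two departing paths. In a coordinate on the line, $d_\pm(t_2)=z(t_2)\pm c(t_f-t_2)$. Since $|\dot z|<c$, these points fill a segment of length $2c(t_f-t_1)$. ∎

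Stretching without a saddle can behave quite differently. Consider a single spiral with constant $A$ whose front is an involute of a circle (Wiener and Rosenblueth, 1946). By (8), particles move along straight normals to the front. If the front has radius of curvature $\ell$ at the initial point, the singular values of $\nabla F$ are $1$ and $1+ct_f/\ell$. The FTLE is $t_f^{-1}\ln(1+ct_f/\ell)$, which is finite and decreases to zero.

In summary:

1. The structures created by slow saddles accumulate with observation time.
2. Their growth is exactly linear in the steady and mirror-symmetric cases of Corollary 1.

### F. Location of the coherent structures

To locate the structures, we adopt a kinematic model. Two wave trains have the same period and the same constant $A$, with $s<AR/P$. Their activation times are smooth solutions of the eikonal equation
$$\nabla\tau_{\rm I}\cdot D\nabla\tau_{\rm I}=\nabla\tau_{\rm II}\cdot D\nabla\tau_{\rm II}=1,$$
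where $D(x)$ is any smooth, symmetric, positive definite tensor. The *rays* of a train are the integral curves of $D\nabla\tau_i$. They are geodesics of the travel-time metric $D^{-1}$ (see Young and Panfilov, 2010).

Put $\bar\tau=(\tau_{\rm I}+\tau_{\rm II})/2$ and $q=(\tau_{\rm I}-\tau_{\rm II})/2$. We assume that $\nabla q\ne0$ on the collision line $q=0$. The first arrival time is $\bar\tau-|q|$, and we round its corner by setting
$$\tau=\bar\tau-\chi(q).\tag{14}$$
Here $\chi$ is any smooth, even, convex function with $\chi''(0)>0$ that equals $|q|$ outside a bounded interval.

In an anisotropic medium, we multiply $\varphi_h$ by $D$ before normalizing. This changes nothing when $D$ is scalar. Theorems 2 and 3 hold for $DJ$, which is smooth and has the same zeros and indices as $J$.

**Theorem 4.** *Suppose that the collision time $\bar\tau$, restricted to the collision line, has a nondegenerate local minimum at $z$. Then $z$ is a saddle. For every choice of $\chi$, its attracting arc lies on the collision line. Its repelling arc lies on a single geodesic, formed by the two rays that reach $z$ from the two sources.*

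*In a homogeneous isotropic medium, consider two involute spirals with core radius $\rho$ and centers a distance $L>2\rho$ apart. For opposite chiralities, this geodesic is an outer common tangent of the cores, offset by $\rho$ from the line of centers. For equal chiralities, it is an inner common tangent, which crosses that line at the angle $\arcsin(2\rho/L)$.*

*Proof.* By (8), the flow is a positive multiple of
$$X=D\nabla\bar\tau-\chi'(q)\,D\nabla q.$$
Subtracting the two eikonal equations gives $\nabla\bar\tau\cdot D\nabla q=0$. Hence
$$X\cdot\nabla q=-\chi'(q)\,\nabla q\cdot D\nabla q,$$
and the collision line is invariant.

At $z$, the gradient $\nabla\bar\tau$ is both parallel and $D$-orthogonal to $\nabla q$, so it vanishes. The two rays thus reach $z$ with opposite velocities and form one geodesic. Along this geodesic $\nabla\bar\tau=0$, and $q$ is the signed travel time from $z$. There $X=-\chi'(q)D\nabla q$ is tangent to the geodesic and points toward $z$.

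At $z$, the Hessian of $\tau$ is $\nabla^2\bar\tau-\chi''(0)\nabla q\,\nabla q^{\mathsf T}$. The first term annihilates the ray direction and is positive along the collision line. The second annihilates the tangent to the collision line and is negative along the ray. Thus $z$ is a saddle, and the two invariant curves contain its separatrices. Corollary 1(b) identifies these with the LCS.

The rays of an involute spiral leave its core tangentially, in the sense of rotation. The center lies to the left of the ray for counterclockwise rotation and to the right for clockwise rotation. The two rays at $z$ point in opposite directions. The centers therefore lie on the same side of their common line for opposite chiralities, and on opposite sides for equal chiralities. Each center is at distance $\rho$ from the line, which gives the stated offset and angle. ∎

In summary:

1. The attracting LCS follows the boundary between spiral domains, and the repelling LCS grows toward the two cores.
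2. Chirality does not affect the count in Theorem 2, but it determines which tangent carries the repelling LCS.

## IV. Discussion

### A. Summary of main findings

The observation that some LCS sharpen with time now has a precise and provable form. Rotors force saddles of the information flow, and each slow saddle creates a pair of ridges of unbounded height. These ridges accumulate as the observation continues, and they grow at an exact linear rate in periodic patterns. The limiting curves do not depend on the lattice or the sampling interval. This gives, for binary signals, an analytical counterpart of the persistence across scales reported by Sohn *et al.* (2018).

### B. Lagrangian perspective of information flow

Our analysis builds on several earlier ideas. First, the flow (1), its normalization and the information particles are due to Ashikaga and James (2017). It is also known that transfer entropy can indicate a spurious direction of influence (Smirnov, 2013). The new elements here are the general formula (3) and the explicit failures in Proposition 1.

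Second, Haller and Poje (1998) showed that slowly moving stagnation points of smooth flows have hyperbolic trajectories nearby. Sadlo and Weiskopf (2010) related LCS to streak lines issuing from such trajectories. Finite-time passage through singular points has been studied for normalized gradient flows (Murray *et al.*, 2019) and, by radial rescaling, for non-Lipschitz equations (Drivas and Mailybaev, 2021). Theorem 3 treats a singular saddle in arbitrary smooth motion. It gives a sharp speed bound and identifies the limiting image of a small disc.

Third, index counts relating phase singularities to saddles go back to work on linear waves (Nye *et al.*, 1988). Equation (7) makes this argument available for transfer entropy in aperiodic patterns. Collision lines between spirals are well known (Bohr *et al.*, 1997; De Coster *et al.*, 2026), as is the gradient flow of the distance to a set of points (Giesen and John, 2008). Theorem 4 connects this geometry to the LCS of information flow.

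### C. Clinical implications

The results suggest that information maps of binary recordings should use a single past sample and a lag well above the delay between electrodes. The particle speed should exceed the drift speed of the saddles. Theorem 4 also suggests that a repelling LCS can point to two cores from measurements made between them. Whether this is useful for ablation remains untested.

### D. Limitations

Theorem 1 is asymptotic and assumes noise-free switching times. We do not claim that the published simulations lie in its regime. The activity, loop and nondegeneracy conditions are hypotheses on the signal, and we have not derived them from a specific ionic model. Theorem 3 does not classify ridges of finite height, or saddles with speeds between $c$ and $(1+\kappa)c$. Theorem 4 depends on the collision model (14).

### E. Conclusions

The information flow of a binary wave pattern has an explicit fine-lattice limit. Its slow saddles generate persistent coherent structures, whose number is bounded below in terms of the number of rotors. In the kinematic model, these structures lie on the collision lines and on the rays that join the cores.
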